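\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{proofofclaim}{\begin{proof}[Proof of Claim]}{\end{proof}}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\sep}{sep}
\newcommand{\E}{\mathbb{E}}

\title{Polynomial Inapproximability of Treewidth\\ in the Semi-Streaming Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Whether an $n$-vertex graph has treewidth at most $k$ can be decided in one pass over its edges with $O(kn\log n)$ bits of memory, simply because such a graph has at most $kn$ edges.
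It is natural to ask whether the factor $k$ disappears if one settles for an approximation.
For edge cuts, sparsifiers give a $(1+\varepsilon)$-approximation in near-linear space.
For treewidth, neither a constant-factor algorithm in near-linear space nor a lower bound excluding one appears to be known.

We show that there is a constant $\delta>0$ such that every randomized one-pass algorithm that $n^{\delta}$-approximates treewidth needs $\Omega(n^{1+\delta})$ bits.
The same holds for pathwidth, treedepth, and the size of a smallest balanced vertex separator.
More precisely, near-linear space does not suffice to tell treedepth at most $k$ from treewidth at least $k^{4/3-\varepsilon}$, nor to find a tree decomposition of width $k^{3/2-\varepsilon}$ of a graph of treedepth at most $k$.
The bounds are unconditional.
They rest on a graph in which every edge lies in a large matching whose ends on one side are otherwise attached to very few vertices.
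\end{abstract}

\section{Introduction}

A \emph{tree decomposition} of a graph $G$ assigns a set of vertices, called a \emph{bag}, to each node of a tree, so that both ends of every edge share a bag and the bags containing any given vertex form a nonempty subtree.
Its \emph{width} is the largest size of a bag minus one, and the \emph{treewidth} $\tw(G)$ is the least width of a tree decomposition of $G$.
Pathwidth and treedepth are two more restrictive variants.
All three parameters are tied to balanced vertex separators~\cite{BGHK95}.

Many hard problems become tractable once a decomposition of small width is at hand~\cite[Chapter~7]{Cygan15}, so the approximability of treewidth has been studied in detail.
A decomposition of width $O(k\sqrt{\log k})$ of a graph of treewidth $k$ can be found in polynomial time~\cite{FHL08}, and one of width $2k+1$ in time $2^{O(k)}n$~\cite{Korhonen21}.
See~\cite{Bonnet25,Bonnet26} for hardness of approximation in polynomial time.
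Here the scarce resource is memory.
The edges of an $n$-vertex graph arrive one by one, and the algorithm sees each of them once.
The usual target is \emph{semi-streaming} space, that is, $n\log^{O(1)}n$ bits~\cite{FKMSZ05}.

Edge cuts are well understood in this model.
One pass in semi-streaming space yields a weighted subgraph that preserves all of them within a factor $1+\varepsilon$~\cite{AG09}.
Given enough time, this approximates the minimum bisection and the sparsest cut within the same factor.
Vertex cuts are more costly: testing $k$-vertex-connectivity takes $kn$ bits up to polylogarithmic factors~\cite{GMT15,AS23}.
For treewidth, Chitnis and Cormode~\cite{CC19} observed that $O(kn\log n)$ bits suffice to decide whether $\tw(G)\leq k$, and proved that $\Omega(n\log n)$ bits are needed already for constant $k$.

These results leave open whether treewidth has a constant-factor, or even an $n^{o(1)}$-factor, approximation in semi-streaming space.
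We know of no such algorithm and of no earlier lower bound that rules one out.
The lower bound for vertex connectivity does not help, because it hinges on a single hidden edge, and one edge changes the treewidth by at most one.

\subparagraph{Our Results.}
We answer the question negatively, with a polynomial loss in both the ratio and the space.
All our bounds hold for randomized algorithms with unlimited computing time, on streams that contain only insertions.

\begin{theorem}\label{thm:ratio}
There is a constant $\delta>0$ such that every one-pass algorithm that $n^{\delta}$-approximates the treewidth of $n$-vertex graphs uses $\Omega(n^{1+\delta})$ bits.
The same is true of pathwidth, treedepth, and the minimum size of a balanced separator.
\end{theorem}

This follows from a gap between the largest and the smallest of the four parameters.

\begin{theorem}\label{thm:gap}
For every $0<\varepsilon<1/3$ there is a constant $\gamma$ such that the following holds for all large $k$ and all $n\geq k^{\gamma}$.
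Every one-pass algorithm that distinguishes $n$-vertex graphs of treedepth at most $k$ from those with no balanced separator of size at most $k^{4/3-\varepsilon}$ uses $\Omega(nk^{\varepsilon/3})$ bits.
\end{theorem}

The gap widens when the algorithm has to produce a decomposition.

\begin{theorem}\label{thm:search}
For every $0<\varepsilon<1/2$ there is a constant $\gamma$ such that the following holds for all large $k$ and all $n\geq k^{\gamma}$.
Every one-pass algorithm that, given an $n$-vertex graph of treedepth at most $k$, lists the bags of a tree decomposition of width at most $k^{3/2-\varepsilon}$ uses $\Omega(nk^{2\varepsilon/3})$ bits.
\end{theorem}

We do not know whether the exponents $4/3$ and $3/2$ are optimal, and we prove nothing about two or more passes.

The proofs borrow several known devices.
Goel, Kapralov, and Khanna~\cite{GKK12} hid one important matching among many others by means of Ruzsa--Szemer\'edi graphs.
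Assadi, Khanna, and Li~\cite{AKL17} combined this with hidden matching problems~\cite{GKKRW08,VY11} to obtain lower bounds for estimating a value.
Tying vertex sets to cliques, so that a decomposition must pay for the edges between them, is a technique of Bonnet~\cite{Bonnet25} and of Bonnet, Neuen, and Soko{\l}owski~\cite{BNS25}.

For treewidth, an induced matching is not enough: the other edges at its ends can carry flow, and the rest of the stream cannot delete them.
What we add is a graph in which, on one side of each hidden matching, all those other edges are covered by polynomially fewer vertices than the matching has edges.
It comes from projecting bit strings onto nearly disjoint sets of coordinates, as in the designs of Nisan and Wigderson~\cite{NW94}.

\section{Preliminaries}

Graphs are simple and undirected, $[n]$ stands for $\{1,\ldots,n\}$, and logarithms are binary.
The \emph{pathwidth} $\pw(G)$ is the least width of a tree decomposition whose tree is a path.
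The \emph{treedepth} $\td(G)$ is $0$ for the empty graph, the maximum over the components for a disconnected graph, and $1+\min_v\td(G-v)$ otherwise.
In particular, $\td(G)\leq|S|+\td(G-S)$ for every set $S$ of vertices.
A \emph{balanced separator} of an $n$-vertex graph $G$ is a set $S$ such that every component of $G-S$ has at most $2n/3$ vertices.
We write $\sep(G)$ for the least size of such a set.
The following inequalities are standard; see~\cite{BGHK95}.

\begin{observation}\label{obs:chain}
Every nonempty graph $G$ satisfies $\sep(G)\leq\tw(G)+1\leq\pw(G)+1\leq\td(G)$.
\end{observation}

A \emph{one-pass algorithm using $s$ bits} knows the vertex set and receives every edge exactly once, in an arbitrary order.
Between two edges it keeps a state in $\{0,1\}^s$.
It has free access to a random string, and on every valid input it must succeed with probability at least $2/3$.
We do not charge for computation on an edge, for computation after the last edge, or for the output.
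An $\alpha$-approximation of a parameter $\pi$ is a number between $\pi(G)$ and $\alpha\,\pi(G)$.

We write $H$ for entropy and $I$ for mutual information, and use their basic properties freely~\cite{CT06}.
The \emph{bias} of a random bit $A$ is $\E[(-1)^A]$.
The next two observations follow from the Taylor series of the binary entropy and from the data processing inequality, respectively.

\begin{observation}\label{obs:bias}
A bit $A$ of bias $\beta$ satisfies $\beta^2/(2\ln 2)\leq 1-H(A)\leq\beta^2$.
\end{observation}

\begin{observation}\label{obs:event}
Suppose that an event has probability $\alpha$ under the joint law of $(A,M)$, and probability at most $q$ when $A$ and $M$ are drawn independently from their marginals.
Then $I(A;M)\geq\alpha\log(1/q)-1$.
\end{observation}

\section{Treedepth and Separators of Linked Cliques}\label{sec:graph}

We build graphs made of many cliques.
Certain hidden bits decide whether the cliques are joined by many disjoint paths, or fall apart after a few vertices are deleted.
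The next lemma provides the places where the bits are hidden.

\begin{lemma}\label{lem:design}
Let $0<\eta<1$ and $Q=\lceil 2^{2/\eta}\rceil$.
Let $r\geq2$ be a power of two, and let $t\leq r$ and $\nu$ be positive integers.
There are a set $U$ of size $\nu r^{Q}$, maps $h_1,\ldots,h_t\colon U\to[r]$, and partitions $\mathcal T_1,\ldots,\mathcal T_t$ of $U$ such that, for all $c\in[t]$ and $T\in\mathcal T_c$,
\begin{enumerate}[label=(\roman*)]
\item $h_c$ maps $T$ bijectively onto $[r]$, and
\item for every $c'\neq c$, the map $h_{c'}$ takes at most $r^{\eta}$ values on $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $r=2^a$.
A word in $[Q]^a$ agrees in at least $\eta a$ positions with at most $2^aQ^{a-\eta a}\leq Q^a/r$ words, itself included.
We can therefore greedily pick $t$ words $\omega^1,\ldots,\omega^t$, any two of which agree in fewer than $\eta a$ positions.
Let $J_c=\{(i,\omega^c_i): i\in[a]\}$.

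Let $U=[\nu]\times\{0,1\}^{[a]\times[Q]}$, and identify $[r]$ with $\{0,1\}^a$.
For $x\in U$, let $h_c(x)$ list the entries of the matrix of $x$ at the positions of $J_c$, row by row.
Put two elements of $U$ in the same class of $\mathcal T_c$ if they differ only at positions of $J_c$.
Then (i) is immediate.
On a class of $\mathcal T_c$, the value of $h_{c'}$ depends only on the fewer than $\eta a$ entries in $J_c\cap J_{c'}$, which gives (ii).
\end{proof}

For the rest of this section, fix $\eta,Q,r,t$ as in Lemma~\ref{lem:design}, and positive integers $p,n$ with
\begin{equation}\label{eq:admissible}
2ptr^{\eta}\leq r\qquad\text{and}\qquad n\geq 60pr^{Q}.
\end{equation}
Apply the lemma with $\nu=\lfloor n/(60pr^Q)\rfloor$.

We split $n$ vertices as evenly as possible into $p$ \emph{left parts} and $p$ \emph{right parts}.
Each part consists of
\begin{itemize}
\item $r$ \emph{hubs}, numbered by $[r]$;
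\item two \emph{leaves} $(x,0)$ and $(x,1)$ for every $x\in U$; and
\item its remaining vertices, which we call \emph{spare}.
\end{itemize}
A part has at most $3\nu r^Q\leq n/(20p)$ hubs and leaves.
Since $n/p\geq100$, it has at least $0.44\,n/p$ spare vertices.

Let $X,Y\in\{0,1\}^{[p]\times[t]\times U}$.
The edge set $E_{\mathrm L}(X)$ contains, for every triple $(i,c,x)$, the edge between the leaf $(x,X_{i,c,x})$ and the hub $h_c(x)$ of the $i$-th left part.
An edge that arises from several triples is included once.
The set $E_{\mathrm R}(Y)$ is defined in the same way on the right parts.

A \emph{block} is a pair $B=(c,T)$ with $c\in[t]$ and $T\in\mathcal T_c$.
It owns the $m:=pr$ coordinates in $[p]\times\{c\}\times T$, and we write $X_B$ and $Y_B$ for the restrictions of $X$ and $Y$ to them.
Every coordinate is owned by exactly one block.
Since $\nu\geq n/(120pr^Q)$, the number $z$ of blocks satisfies
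\begin{equation}\label{eq:blocks}
z=t\nu r^{Q-1}\geq\frac{tn}{120m}.
\end{equation}

A \emph{link} of the block $B$ is a triple $(u,v,w)$, where $u=(i,c,x)$ and $v=(j,c,y)$ are coordinates of $B$ and $w\in\{0,1\}$.
We say that it \emph{joins} the $i$-th left part to the $j$-th right part.
It is \emph{closed} if $X_u\oplus Y_v=w$, and \emph{open} otherwise.
A \emph{linkage} of $B$ is a set of links of $B$ in which no two share their first entry and no two share their second entry.
Given a linkage $L$ of $B$, the edge set $E_0(B,L)$ is obtained as follows:
\begin{itemize}
\item in every part, make the hubs a clique, and join every spare vertex to all of them;
\item for every link $((i,c,x),(j,c,y),w)$ in $L$ and every $b\in\{0,1\}$, join the leaf $(x,b)$ of the $i$-th left part to the leaf $(y,b\oplus w)$ of the $j$-th right part.
\end{itemize}
The sets $E_{\mathrm L}(X)$, $E_{\mathrm R}(Y)$, and $E_0(B,L)$ are pairwise disjoint.
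Let $G(X,Y,B,L)$ be the graph formed by their union.
Its width is governed by the closed links.

\begin{lemma}\label{lem:width}
Let $G=G(X,Y,B,L)$.
\begin{enumerate}[label=(\alph*)]
\item If $L$ has $\ell$ closed links, then $\td(G)\leq 2r+\ell+2$.
\item Suppose that every left part is joined to every right part by at least $\lambda>0$ links, and that at most $\lambda p^2/25$ links are open. Then $\sep(G)\geq\lambda p^2/25$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B=(c,T)$.
For $x\in T$, call the leaf $(x,b)$ of the $i$-th left part \emph{attached} if $b=X_{i,c,x}$, and \emph{detached} otherwise.
Use the same terms on the right, with $Y$ in place of $X$.
An attached leaf $(x,b)$ is adjacent to the hub $h_c(x)$ of its part.
Of the two edges created by a closed link, one joins two attached leaves and the other joins two detached leaves.
Each edge created by an open link has a detached end.

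To prove (a), let $S$ contain, in each of the $2p$ parts, all hubs $h_{c'}(x)$ with $x\in T$ and $c'\neq c$.
For every closed link, add to $S$ its attached leaf on the left.
By Lemma~\ref{lem:design}(ii) and~\eqref{eq:admissible}, we have $|S|\leq 2ptr^{\eta}+\ell\leq r+\ell$.

\begin{claim}\label{cl:apart}
No component of $G-S$ contains hubs of two different parts.
\end{claim}
\begin{proofofclaim}
The only edges between different parts are those created by links, and they form a matching between leaves.
By the choice of $S$, each of them that survives in $G-S$ has a detached end.
All hubs adjacent to a detached leaf are in $S$, so this end has degree one in $G-S$.
Hence the edge lies on no path between two hubs.
\end{proofofclaim}

By Claim~\ref{cl:apart}, each component of $G-S$ contains at most $r$ hubs.
Deleting them leaves a graph of maximum degree at most one.
Thus $\td(G)\leq|S|+r+2\leq 2r+\ell+2$.

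\smallskip
We turn to (b).
Every closed link yields a path with three edges, from a hub on the left through its two attached leaves to a hub on the right.
These paths are pairwise vertex-disjoint, because $L$ is a linkage and $h_c$ is injective on $T$.
Let $S$ be any set of fewer than $\lambda p^2/25$ vertices.
Call a pair of a left part and a right part \emph{live} if one of these paths joins them and avoids $S$, and \emph{dead} otherwise.

\begin{claim}\label{cl:giant}
The bipartite graph formed by the live pairs has a component with at least $1.8p$ parts.
\end{claim}
\begin{proofofclaim}
Each of the at least $\lambda$ links of a dead pair is open or has its path hit by $S$.
Fewer than $2\lambda p^2/25$ links are of this kind, so fewer than $0.08p^2$ pairs are dead.
Consequently, some left part is live with each member of a set $R$ of more than $0.92p$ right parts.
A left part that is live with no member of $R$ lies in more than $0.92p$ dead pairs, and there are fewer than $0.1p$ such parts.
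All other left parts are in the component that contains $R$.
\end{proofofclaim}

Each part given by Claim~\ref{cl:giant} has a hub outside $S$.
Its hubs outside $S$ form a clique, to which all its spare vertices outside $S$ are adjacent.
Therefore these spare vertices, over all such parts, lie in one component of $G-S$.
Since $\lambda p^2\leq|L|\leq pr$, we have $|S|<n/100$.
The component thus has at least $1.8p\cdot 0.44\,n/p-n/100>2n/3$ vertices, and $S$ is not a balanced separator.
\end{proof}

\section{Lower Bound Proofs}

Every stream below presents $E_{\mathrm L}(X)$, then $E_{\mathrm R}(Y)$, and finally $E_0(B,L)$, each in lexicographic order.
The block $B$ is revealed last, so a small memory retains little about $X_B$ and $Y_B$.

We first show that little knowledge of two independent strings says almost nothing about the parities of randomly matched bits.
This is a variant of the lower bound for Boolean Hidden Matching~\cite{GKKRW08}.
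Independence makes biases multiply, as in the streaming XOR lemma of Assadi and N~\cite{AV21}, and this allows an elementary proof.

\begin{lemma}\label{lem:matching}
Let $m$ be even, and let $A,A'$ be independent random vectors in $\{0,1\}^m$ with $H(A)=m-d$ and $H(A')=m-d'$.
Let $u$ and $v$ be uniformly random sequences of $m/2$ distinct elements of $[m]$, independent of each other and of $(A,A')$.
Put $W_e=A_{u_e}\oplus A'_{v_e}$ for $e\in[m/2]$.
Then $(u,v,W)$ is within total variation distance $2\sqrt{dd'/m}$ of $(u,v,W^\ast)$, where $W^\ast$ is uniform and independent of $(u,v)$.
\end{lemma}
\begin{proof}
Fix $e\in[m/2]$.
Let $F=(u_1,\ldots,u_e,A_{u_1},\ldots,A_{u_{e-1}})$, and let $\beta$ be the bias of $A_{u_e}$ given $F$.
Define $F'$ and $\beta'$ in the same way from $v$ and $A'$.

For fixed $u_1,\ldots,u_{e-1}$, the other $m-e+1$ bits of $A$ have entropy at least $m-e+1-d$ given $A_{u_1},\ldots,A_{u_{e-1}}$.
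The index $u_e$ is uniform among them, so subadditivity gives
\[
1-H(A_{u_e}\mid F)\leq\frac{d}{m-e+1}\leq\frac{2d}{m}.
\]
By Observation~\ref{obs:bias}, $\E[\beta^2]\leq 4\ln2\cdot d/m\leq 3d/m$.
Likewise $\E[\beta'^2]\leq 3d'/m$.

The pairs $(u,A)$ and $(v,A')$ are independent.
Hence $\beta$ and $\beta'$ are independent, and $W_e$ has bias $\beta\beta'$ given $(F,F')$.
The bits $W_1,\ldots,W_{e-1}$ are determined by $(F,F')$, and the indices after the $e$-th are independent of $W_e$ given $(F,F')$.
Using Observation~\ref{obs:bias} again,
\[
H(W_e\mid u,v,W_1,\ldots,W_{e-1})\geq H(W_e\mid F,F')\geq 1-\E[\beta^2]\,\E[\beta'^2]\geq 1-\frac{9dd'}{m^2}.
\]
Summing over $e$ gives $m/2-H(W\mid u,v)\leq 9dd'/(2m)$.
The left-hand side is the Kullback--Leibler divergence, in bits, of $(u,v,W)$ from $(u,v,W^\ast)$.
By Pinsker's inequality, their distance is at most $\sqrt{(9\ln2/4)\,dd'/m}\leq 2\sqrt{dd'/m}$.
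\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Put $\eta=\varepsilon/3$, $Q=\lceil2^{2/\eta}\rceil$, and $\gamma=Q+1$.
Let $r$ be the largest power of two with $2r+2\leq k$, so that $r=\Theta(k)$, and let
\[
t=\lfloor r^{2/3}\rfloor\qquad\text{and}\qquad p=\lfloor r^{1/3-2\eta}\rfloor.
\]
For large $k$ and $n\geq k^{\gamma}$, condition~\eqref{eq:admissible} holds.

Choose $X$, $Y$, a block $B$, and a bit $\theta$ uniformly and independently.
Given $B$, choose two independent uniformly random sequences $u$ and $v$ of $m/2$ distinct coordinates of $B$.
Let $L$ consist of the links $(u_e,v_e,w_e)$, where
\[
w_e=X_{u_e}\oplus Y_{v_e}\oplus\theta\qquad\text{for } e\in[m/2].
\]
The input graph is $G=G(X,Y,B,L)$.

\begin{claim}\label{cl:spread}
With probability at least $1-24p^3/r$, every left part is joined to every right part by at least $r/(8p)$ links.
\end{claim}
\begin{proofofclaim}
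The variance of a hypergeometric variable is at most its mean $\mu$.
By Chebyshev's inequality, the variable is below $\mu/2$ with probability at most $4/\mu$.
The number of links at a given left part is hypergeometric with mean $r/2$, so it is below $r/4$ with probability at most $8/r$.
Now fix $u$ such that this number is at least $r/4$.
The number of these links that end in a given right part is hypergeometric with mean at least $r/(4p)$.
It is therefore below $r/(8p)$ with probability at most $16p/r$.
A union bound gives failure probability at most $8p/r+16p^3/r$.
\end{proofofclaim}

If $\theta=1$, all links are open, and Lemma~\ref{lem:width}(a) gives $\td(G)\leq 2r+2\leq k$.
If $\theta=0$, all links are closed.
In the event of Claim~\ref{cl:spread}, Lemma~\ref{lem:width}(b) then gives $\sep(G)\geq pr/200$, which exceeds $k^{4/3-\varepsilon}$ for large $k$ because $2\eta<\varepsilon$.
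Note also that $24p^3/r\leq24r^{-6\eta}$ tends to zero.

So, for large $k$, an algorithm as in the theorem recovers $\theta$ with probability at least $0.6$.
Fix its random string so that this remains true.
Suppose that it uses $s$ bits.
Let $M_1$ be its state after $E_{\mathrm L}(X)$, let $M_2$ be its state after $E_{\mathrm R}(Y)$, and put $M=(M_1,M_2)$.
Its answer is a function of $(M,B,u,v,w)$.

\begin{claim}\label{cl:view}
For either value of $\theta$, the tuple $(M,B,u,v,w)$ is within total variation distance $\tau:=4s/(z\sqrt m)$ of the tuple in which $w$ is replaced by an independent uniform string.
\end{claim}
\begin{proofofclaim}
The state $M_1$ is a function of $X$, and $M_2$ is a function of $M_1$ and $Y$.
So the pairs $(X,Y)$ that lead to a given value $\mu$ of $M$ form a Cartesian product, and $X$ and $Y$ are independent given $M=\mu$.

For a fixed block $B$, put $d(\mu,B)=m-H(X_B\mid M=\mu)$, and define $d'(\mu,B)$ similarly for $Y$.
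The blocks partition the $zm$ coordinates of $X$, so
\[
\sum_B d(\mu,B)\leq zm-H(X\mid M=\mu).
\]
The expectation of the right-hand side over $\mu$ is $I(X;M)\leq2s$.
The random block is uniform and independent of $(X,Y)$, so $\E[d(M,B)]\leq2s/z$.
The same bound holds for $d'$.

Apply Lemma~\ref{lem:matching} to $X_B$ and $Y_B$ for each value of $(M,B)$, and average.
By the Cauchy--Schwarz inequality, for $\theta=0$ the distance is at most
\[
\frac{2}{\sqrt m}\,\E\Big[\sqrt{d(M,B)\,d'(M,B)}\Big]\leq\frac{2}{\sqrt m}\cdot\frac{2s}{z}=\tau .
\]
For $\theta=1$ the string $w$ is complemented, which does not change its distance to the uniform distribution.
\end{proofofclaim}

By Claim~\ref{cl:view}, the distributions of $(M,B,u,v,w)$ for $\theta=0$ and $\theta=1$ are within distance $2\tau$.
The algorithm therefore recovers $\theta$ with probability at most $1/2+\tau$, which forces $\tau\geq0.1$.
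With~\eqref{eq:blocks}, we obtain
\[
s\geq\frac{z\sqrt m}{40}\geq\frac{tn}{4800\sqrt{pr}}=\Omega(nr^{\eta})=\Omega(nk^{\varepsilon/3}).\qedhere
\]
\end{proof}

The bound on the approximation ratio is now a matter of choosing $k$.

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Apply Theorem~\ref{thm:gap} with $\varepsilon=1/4$ and $k=\lfloor n^{1/\gamma}\rfloor$, and put $\delta=1/(13\gamma)$.
Let $\pi$ be any of $\sep$, $\tw$, $\pw$, and $\td$.
By Observation~\ref{obs:chain}, we have $\pi(G)\leq k$ in the first case of Theorem~\ref{thm:gap}, and $\pi(G)>k^{13/12}-1$ in the second.
For large $n$ we have $n^{\delta}k<k^{13/12}-1$, so an $n^{\delta}$-approximation of $\pi$ tells the two cases apart.
It thus needs $\Omega(nk^{1/12})=\Omega(n^{1+\delta})$ bits.
\end{proof}

For the last theorem we make closed links rare.
The graph then has small treedepth, but a narrow decomposition of it certifies that many specific links are open.

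\begin{proof}[Proof of Theorem~\ref{thm:search}]
Define $\eta=\varepsilon/3$, $Q$, and $\gamma$ as before.
Let $r$ be the largest power of two with $12r+2\leq k$.
Let $t=\lfloor\sqrt r\rfloor$, and let $p$ be the largest power of two not exceeding $r^{1/2-2\eta}$.
For large $k$ and $n\geq k^\gamma$, condition~\eqref{eq:admissible} holds, and $k^{3/2-\varepsilon}+1<m/25$.

For each block $B$, fix a linkage $L_B$ of $m$ links, all with third entry $1$, such that exactly $\lambda=r/p$ links join each left part to each right part.
This is possible because $p$ divides $r$.
Every coordinate of $B$ is then the first entry of exactly one link.
Let $Y$ be the zero vector, and let the coordinates of $X$ be independent, each equal to $1$ with probability $1/p$.
Choose $B$ uniformly and independently of $X$, and put $G=G(X,Y,B,L_B)$.

The link with first entry $u$ is closed exactly when $X_u=1$, so the expected number of closed links is $r$.
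By Markov's inequality and Lemma~\ref{lem:width}(a), we have $\td(G)\leq12r+2\leq k$ with probability at least $0.9$.
An algorithm as in the theorem therefore outputs a tree decomposition of $G$ of width at most $k^{3/2-\varepsilon}$ with probability at least $0.6$.
Fix its random string so that this remains true.
Suppose that it uses $s$ bits, and let $M$ be its state after $E_{\mathrm L}(X)$.

Let $O$ be the set of coordinates $(i,c,x)$ of $B$ such that no bag of the output contains both the leaf $(x,1)$ and the hub $h_c(x)$ of the $i$-th left part.
The rest of the stream is determined by $B$, so $O$ is a function of $(M,B)$.

\begin{claim}\label{cl:zeros}
If the algorithm succeeds, then $X$ vanishes on $O$, and $|O|>m/25$.
\end{claim}
\begin{proofofclaim}
If $X_{i,c,x}=1$, then the leaf $(x,1)$ and the hub $h_c(x)$ are adjacent, so they share a bag.
This proves the first assertion.

Obtain $X^+$ from $X$ by setting to $1$ all coordinates of $B$ outside $O$, and let $G^+=G(X^+,Y,B,L_B)$.
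Both ends of every edge of $G^+$ share a bag of the output, which is thus a tree decomposition of $G^+$ too.
By Observation~\ref{obs:chain}, $\sep(G^+)<m/25=\lambda p^2/25$.
The linkage $L_B$ has exactly $|O|$ open links with respect to $X^+$.
So Lemma~\ref{lem:width}(b) forces $|O|>m/25$.
\end{proofofclaim}

For a fixed block $B$, let $\alpha_B$ be the probability that both conclusions of Claim~\ref{cl:zeros} hold.
The average of $\alpha_B$ over the blocks is at least $0.6$.
If $X_B$ and $M$ were drawn independently, both conclusions would hold with probability at most $(1-1/p)^{m/25}\leq e^{-r/25}$.
Observation~\ref{obs:event} gives $I(X_B;M)\geq\alpha_B r/25-1$.
The vectors $X_B$ are mutually independent, so for large $r$,
\[
s\geq I(X;M)\geq\sum_B I(X_B;M)\geq z\Big(\frac{0.6\,r}{25}-1\Big)\geq\frac{zr}{50}.
\]
By~\eqref{eq:blocks}, this is at least $tn/(6000p)=\Omega(nr^{2\eta})=\Omega(nk^{2\varepsilon/3})$.
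\end{proof}

\end{document}
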